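\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\nph{\varphi}
\DeclareMathOperator{\omax}{OMAX}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}

\begin{document}

\title[Positive extensions by a change of density]{Positive extensions of operator-valued Schur multipliers by a change of density}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lin and Todorov proved that, on a rich positivity domain $\kappa$, all admissible operator-valued Schur multipliers have positive extensions if and only if the operator system $\cl S(\kappa)$ carries its maximal dual operator $\cl D$-system structure. We give a short proof, which also shows that richness is unnecessary. It rests on the observation that, after a change of density, every normal functional on $M_n(\cl B(L^2(X,\mu)))$ is given by an $M_n$-valued Schur multiplier. Separately, we give a short proof of their representation theorem for dual operator $\cl A$-systems.
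\end{abstract}

\maketitle

\section{Introduction}\label{s_intro}

When can the missing entries of a matrix be filled in so that the result is positive? Classical answers were given for band patterns in \cite{dg} and for chordal patterns in \cite{gjsw}. Paulsen, Power and Smith \cite{pps} recast the question in the language of operator systems. A partial matrix with operator entries and pattern $\kappa$ acts by Schur multiplication on the space $\cl S(\kappa)$ of scalar matrices vanishing off $\kappa$, and it can be completed exactly when this action is completely positive.

Levene, Lin and Todorov \cite{llt} replaced the index set by a measure space $(X,\mu)$, so that $\cl S(\kappa)$ becomes a bimodule over $\cl D = L^{\infty}(X,\mu)$. Operator-valued multipliers in this setting were treated by Lin and Todorov \cite{lt}, by means of a weak* closed module version $\omax_{\cl D}^{w^*}$ of the maximal operator system structure of \cite{ptt}. Their main result, \cite[Theorem 7.10]{lt}, says that every multiplier acting positively on $\cl S(\kappa)$ has a positive extension if and only if $\cl S(\kappa) = \omax_{\cl D}^{w^*}(\cl S(\kappa))$. It assumes that $\kappa$ is \emph{rich}, meaning that each cone $M_n(\cl S(\kappa))^+$ is the weak* closure of its finite rank elements. We know of no other proof of this theorem; a related duality over discrete groups is developed in \cite{klts}.

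The proof in \cite{lt} has two parts. The first is a structure theory for operator-valued multipliers (Theorems 6.3 and 6.6 and Propositions 7.3 and 7.5 there), built on the extension theorem for completely bounded module maps and on Haagerup's description of normal bimodule maps \cite{haag}. The second is an approximation theorem for positive finite rank operators (Lemma 7.6 and Theorem 7.7). In it, the kernel of a separating functional is used as a multiplier. Since such a kernel may be unbounded and the measure may be infinite, two exhaustions of $X$ are needed. Richness then provides the passage from finite rank operators to general ones.

Our proof uses neither part. We divide the kernel of the separating functional by $h(x)h(y)$, for a suitable strictly positive $h\in L^2(X,\mu)$. This yields a Schur multiplier on all of $X\times X$ in one step, and no information about positivity is lost because $h$ is cyclic for $\cl D$. The separation can then be carried out directly in the weak* topology, and the richness hypothesis disappears. For the converse, we read the extension off a Stinespring operator. The tools are the theorems of Hahn--Banach, Arveson and Stinespring, and the description of the operators that commute with $\cl D\otimes I$.

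Several ideas are inherited. Turning a separating functional into an $M_n$-valued multiplier, and completing by Arveson's theorem, are the strategies of \cite{pps} and \cite{lt}. The use of a cyclic vector to pass between matrix levels is familiar from \cite{pps} and \cite{smith}. That a bimodule map is implemented by intertwining operators is the principle behind \cite{haag}; we verify the case we need directly. Changes of density are a classical device in the factorisation theory around Grothendieck's theorem (see \cite{pisier}). Our contribution is to apply this device in the form of Lemma \ref{l_density}, and to show that the intermediate theory can then be dispensed with.

Section \ref{s_prel} fixes the notation and states the standard results we use. Section \ref{s_ism} contains two lemmas on Schur multipliers. In Section \ref{s_pe} we prove the main theorem and check that it covers domains that are not rich. Section \ref{s_doas}, which is independent of the rest, shortens the proof of another principal result of \cite{lt}, the representation theorem for dual operator $\cl A$-systems.

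\medskip

Inner products $(\cdot,\cdot)$ are linear in the first variable, and \emph{normal} means weak* continuous. We write $\eta\eta^*$ for the operator $\zeta\mapsto(\zeta,\eta)\eta$, and $\Phi^{(n)}$ for the entrywise action of a map $\Phi$ on $n$ by $n$ matrices. Results of \cite{bm}, \cite{llt} and \cite{lt} are numbered as in their arXiv versions.

\section{Preliminaries}\label{s_prel}

Let $(X,\mu)$ be a standard measure space, $\sigma$-finite as in \cite{llt, lt}. Let $H = L^2(X,\mu)$, and let $\cl D = L^{\infty}(X,\mu)$ act on $H$ by multiplication. By $\sigma$-finiteness, $H$ contains strictly positive functions; for any such function $h$, the space $\cl D h$ is dense in $H$.

For a separable Hilbert space $K$, we identify $H\otimes K$ with $L^2(X,K)$. An operator-valued function is called measurable if its matrix coefficients are. A bounded measurable function $A : X\to \cl B(K,\ell^2)$ defines an operator
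$$M_A : H\otimes K\to H\otimes\ell^2, \ \ \ (M_A\xi)(x) = A(x)\xi(x).$$
We use the following two textbook facts.

\medskip

(a) If $V : H\otimes K\to H\otimes \ell^2$ is bounded and $V(P\otimes I) = (P\otimes I)V$ for all projections $P\in\cl D$, then $V = M_A$ for a bounded measurable $A$. This is the characterisation of decomposable operators \cite[Section IV.7]{t}, applied on $L^2(X,K\oplus\ell^2)$.

\smallskip

(b) If $\cl S\subseteq\cl B(H)$ is an operator system and $\Phi : \cl S\to\cl B(H\otimes K)$ is completely positive, then there is a bounded $V : H\otimes K\to H\otimes\ell^2$ with $\Phi(T) = V^*(T\otimes I)V$ for all \emph{compact} $T\in\cl S$. Indeed, extend $\Phi$ to $\cl B(H)$ by Arveson's theorem \cite[Theorem 7.5]{Pa}, and take the minimal Stinespring representation \cite[Chapter 4]{Pa} of the restriction to the algebra $\cl K(H)$ of compact operators. It is non-degenerate and acts on a separable space, so it is a countable multiple of the identity representation.

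\medskip

Let $\cl S\subseteq\cl B(H)$ be a weak* closed operator system that is a $\cl D$-bimodule; note that $\cl D\subseteq\cl S$. Let $D_n(\cl S)$ be the cone of finite sums of matrices
\begin{equation}\label{eq_gen}
(a_i^*Ra_j)_{i,j=1}^n, \ \ \ R\in\cl S^+, \ a_1,\dots,a_n\in\cl D,
\end{equation}
and let $W_n(\cl S)$ be its weak* closure. Clearly, $W_n(\cl S)\subseteq M_n(\cl S)^+$. In \cite{lt}, the $n$-th cone of $\omax_{\cl D}^{w^*}(\cl S)$ is defined as the weak* closure of
$$\{T\in M_n(\cl S) : T + rI\in D_n(\cl S) \mbox{ for all } r>0\}.$$
This set lies between $D_n(\cl S)$ and its norm closure, so the cone in question is $W_n(\cl S)$. Thus the equality $\cl S = \omax_{\cl D}^{w^*}(\cl S)$ means that $M_n(\cl S)^+ = W_n(\cl S)$ for all $n\in\bb N$.

\section{Inflated Schur multipliers}\label{s_ism}

Let $K$ be a separable Hilbert space. A measurable $k : X\times X\to\cl B(K)$ with square integrable norm is the kernel of a bounded operator $T_k$ on $H\otimes K$,
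$$(T_k\xi)(x) = \int_X k(x,y)\xi(y)\,d\mu(y).$$
Testing on elementary tensors and using the separability of $K$, one sees that $T_k$ determines $k$ almost everywhere.

For a measurable set $\kappa\subseteq X\times X$, let $L^2(\kappa)$ be the space of scalar square integrable kernels vanishing off $\kappa$. Put $\cl S_2(\kappa) = \{T_k : k\in L^2(\kappa)\}$, and let $\cl S(\kappa)$ be its weak* closure in $\cl B(H)$. Both spaces are $\cl D$-bimodules, and $\cl S(X\times X) = \cl B(H)$.

Following \cite{lt}, a bounded measurable $\nph : \kappa\to\cl B(K)$ is an (inflated) \emph{Schur multiplier} if the map $T_k\mapsto T_{\nph k}$ is completely bounded on $\cl S_2(\kappa)$, for the operator norm. Since $\cl B(H) = \cl K(H)^{**}$, the space $\cl S(\kappa)$ is the bidual of $\cl S_2(\kappa)$. Like any bounded map into a dual space, our map therefore has a unique normal extension to the bidual,
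$$S_{\nph} : \cl S(\kappa)\to\cl B(H\otimes K).$$
It satisfies
\begin{equation}\label{eq_mod}
S_{\nph}(aTb) = (a\otimes I)S_{\nph}(T)(b\otimes I), \ \ \ T\in\cl S(\kappa), \ a,b\in\cl D,
\end{equation}
as is clear for $T = T_k$ and follows in general by continuity.

\begin{definition}[\cite{lt}]
A Schur multiplier $\nph : \kappa\to\cl B(K)$ is \emph{admissible} if $S_{\nph}$ is a positive map. A \emph{positive extension} of $\nph$ is a Schur multiplier $\psi : X\times X\to\cl B(K)$ such that $S_{\psi}$ is a positive map and $\psi = \nph$ almost everywhere on $\kappa$.
\end{definition}

Note that $\psi = \nph$ almost everywhere on $\kappa$ if and only if $S_{\psi}$ extends $S_{\nph}$. For the ``if'' part, apply both maps to $T_k$, where $k\in L^2(\kappa)$ vanishes nowhere on $\kappa$.

The first lemma is the familiar easy half of Grothendieck's description of Schur multipliers. We do not need the other half.

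\begin{lemma}\label{l_fact}
Let $A,B : X\to\cl B(K,\ell^2)$ be bounded and measurable. Then $\nph(x,y) = A(x)^*B(y)$ is a Schur multiplier on $X\times X$, and
$$S_{\nph}(T) = M_A^*(T\otimes I)M_B, \ \ \ T\in\cl B(H).$$
\end{lemma}

\begin{proof}
The right hand side is normal and completely bounded as a function of $T$. For $T = T_k$, it is the integral operator with kernel $k(x,y)A(x)^*B(y)$.
\end{proof}

Let $(e_i)_{i=1}^n$ be the standard basis of $\bb C^n$. Given a Schur multiplier $\nph : X\times X\to M_n$ and a vector $h\in H$, define a normal functional on $M_n(\cl B(H))$ by
$$\omega_{\nph,h}\big((T_{i,j})_{i,j}\big) = \sum_{i,j=1}^n \big(S_{\nph}(T_{i,j})(h\otimes e_j),h\otimes e_i\big).$$
By (\ref{eq_mod}), for $R\in\cl B(H)$ and $a_1,\dots,a_n\in\cl D$ we have
\begin{equation}\label{eq_key}
\omega_{\nph,h}\big((a_i^*Ra_j)_{i,j}\big) = (S_{\nph}(R)\xi,\xi), \ \ \mbox{ where } \ \xi = \sum_{j=1}^n a_jh\otimes e_j.
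\end{equation}

\begin{lemma}\label{l_density}
Every normal functional $\omega$ on $M_n(\cl B(H))$ equals $\omega_{\nph,h}$ for some Schur multiplier $\nph : X\times X\to M_n$ and some strictly positive $h\in H$.
\end{lemma}

\begin{proof}
A normal functional on $\cl B(H^n)$ has the form $T\mapsto((T\otimes I)f,g)$ with $f,g\in H^n\otimes\ell^2$. In other words, there are $f_j,g_i\in H\otimes\ell^2 = L^2(X,\ell^2)$ such that
$$\omega\big((T_{i,j})_{i,j}\big) = \sum_{i,j=1}^n\big((T_{i,j}\otimes I)f_j,g_i\big).$$
Choose a strictly positive $h\in H$ that dominates the $2n$ functions $\|f_j(\cdot)\|$ and $\|g_i(\cdot)\|$. The formulas
$$A(x)e_i = \frac{g_i(x)}{h(x)}, \ \ \ \ B(x)e_j = \frac{f_j(x)}{h(x)}$$
define bounded measurable functions $A,B : X\to\cl B(\bb C^n,\ell^2)$ with $M_A(h\otimes e_i) = g_i$ and $M_B(h\otimes e_j) = f_j$. By Lemma \ref{l_fact}, $\nph(x,y) = A(x)^*B(y)$ is a Schur multiplier and $\omega_{\nph,h} = \omega$.
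\end{proof}

\section{Positive extensions}\label{s_pe}

The \emph{positivity domains} of \cite{llt, lt} are the sets $\kappa$ that, up to marginally null sets, are symmetric, contain the diagonal and are generated by rectangles. For such a set, $\cl S(\kappa)$ is an operator system \cite[Proposition 3.3]{llt}. This fact is needed to state the theorem, and it is the only property of $\kappa$ used in our proof. The equivalence of (i) and (ii) below, in the special case of a rich positivity domain, is \cite[Theorem 7.10]{lt}.

\begin{theorem}\label{th_main}
Let $\kappa\subseteq X\times X$ be a positivity domain or, more generally, a measurable set for which $\cl S(\kappa)$ is an operator system. The following are equivalent:

(i) \ \ all admissible Schur multipliers $\nph : \kappa\to\cl B(K)$, with $K$ any separable Hilbert space, have positive extensions;

(ii) \ $\cl S(\kappa) = \omax_{\cl D}^{w^*}(\cl S(\kappa))$;

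(iii) all admissible Schur multipliers $\nph : \kappa\to M_n$, $n\in\bb N$, have positive extensions.
\end{theorem}

\begin{proof}
Write $\cl S = \cl S(\kappa)$. The implication (i)$\Rightarrow$(iii) is trivial.

\smallskip

(iii)$\Rightarrow$(ii)
Suppose that $T\in M_n(\cl S)^+$ lies outside $W_n(\cl S)$. The latter is a weak* closed convex cone of selfadjoint operators, so the Hahn--Banach theorem gives a hermitian normal functional $\omega$ on $M_n(\cl B(H))$ with $\omega\geq0$ on $W_n(\cl S)$ and $\omega(T)<0$. Write $\omega = \omega_{\nph,h}$ as in Lemma \ref{l_density}. Since $h$ is strictly positive, the vectors $\xi$ in (\ref{eq_key}) are dense in $H\otimes\bb C^n$. Hence (\ref{eq_key}) shows that $S_{\nph}(R)\geq0$ for all $R\in\cl S^+$; that is, $\nph|_{\kappa}$ is admissible.

Let $\psi$ be a positive extension of $\nph|_{\kappa}$, and apply (\ref{eq_key}) to $\psi$ and $R = hh^*$. Since $S_{\psi}(hh^*)\geq 0$ and
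$$(a_i^*hh^*a_j)_{i,j} = \eta\eta^*, \ \ \mbox{ where } \ \eta = (a_i^*h)_{i=1}^n,$$
we obtain $\omega_{\psi,h}(\eta\eta^*)\geq0$ for a dense set of vectors $\eta\in H^n$. Thus the trace class operator representing $\omega_{\psi,h}$ is positive, and so $\omega_{\psi,h}(T)\geq 0$. But $S_{\psi}$ and $S_{\nph}$ agree on the entries of $T$, so $\omega_{\psi,h}(T) = \omega(T)<0$, a contradiction.

\smallskip

(ii)$\Rightarrow$(i)
Let $\nph : \kappa\to\cl B(K)$ be admissible. By (\ref{eq_mod}), the normal map $S_{\nph}^{(n)}$ sends the matrix (\ref{eq_gen}) to the positive matrix
$$\big((a_i\otimes I)^*S_{\nph}(R)(a_j\otimes I)\big)_{i,j}.$$
It is therefore positive on $W_n(\cl S) = M_n(\cl S)^+$, so $S_{\nph}$ is completely positive. By fact (b), there is a bounded $V : H\otimes K\to H\otimes\ell^2$ such that
\begin{equation}\label{eq_V}
S_{\nph}(T) = V^*(T\otimes I)V
\end{equation}
for all $T\in\cl S_2(\kappa)$. Both sides are normal, so (\ref{eq_V}) holds for all $T\in\cl S$, and in particular for $T\in\cl D$.

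Let $P\in\cl D$ be a projection, $Q = I-P$ and $Z = (P\otimes I)V(Q\otimes I)$. By (\ref{eq_V}) and (\ref{eq_mod}),
$$Z^*Z = (Q\otimes I)S_{\nph}(P)(Q\otimes I) = S_{\nph}(QPQ) = 0.$$
The same holds with $P$ and $Q$ exchanged, whence
$$(P\otimes I)V = (P\otimes I)V(P\otimes I) = V(P\otimes I).$$
By fact (a), $V = M_A$ for a bounded measurable $A : X\to\cl B(K,\ell^2)$. By Lemma \ref{l_fact}, $\psi(x,y) = A(x)^*A(y)$ is a Schur multiplier with $S_{\psi}(T) = V^*(T\otimes I)V$ for all $T\in\cl B(H)$. This map is positive and extends $S_{\nph}$, so $\psi$ is a positive extension of $\nph$.
\end{proof}

We next check that dropping richness enlarges the class of positivity domains covered by the theorem.

\begin{remark}\label{r_notrich}
There exist positivity domains that are not rich.
\end{remark}

\begin{proof}
By \cite[Corollary 5.3]{llt}, there is a positivity domain $\kappa$ such that $\cl S(\kappa)$ contains no positive rank one operator (see \cite{llt2} for more on such domains). Since $I\in\cl S(\kappa)$, it suffices to show that $\cl S(\kappa)$ contains no non-zero positive operator $T$ of finite rank.

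Such a $T$ would have a kernel $k(x,y) = (f(x),f(y))$, with $0\neq f\in L^2(X,\bb C^r)$. The complement of a positivity domain is, up to a null set, a countable union of rectangles $\beta\times\gamma$, and $\chi_{\beta}\cl S(\kappa)\chi_{\gamma} = \{0\}$ for each of them. Hence $k = 0$ almost everywhere off $\kappa$. Choose $v\neq0$ in the essential range of $f$, and a set $\alpha$ of finite positive measure on which $\|f(x)-v\|<\|v\|/3$. Then $k$ vanishes nowhere on $\alpha\times\alpha$, so $\alpha\times\alpha\subseteq\kappa$ up to a null set. The positive rank one operator with kernel $\chi_{\alpha\times\alpha}$ thus belongs to $\cl S(\kappa)$, a contradiction.
\end{proof}

\section{Dual operator $\cl A$-systems}\label{s_doas}

Identity (\ref{eq_key}) recovers a module map from a functional on a matrix space. In this section we use its analogue as a definition, and obtain a short proof of \cite[Theorem 4.7]{lt}.

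Let $\cl A$ be a W*-algebra. A \emph{dual operator $\cl A$-system} \cite{lt} is an operator system $\cl S$, with unit $e$, which is both a dual operator space and an $\cl A$-bimodule, such that the map $(a,s)\mapsto a\cdot s$ is separately weak* continuous and
$$(a\cdot s)^* = s^*\cdot a^*, \ \ \ a\cdot e = e\cdot a, \ \ \ U^*\cdot M_m(\cl S)^+\cdot U\subseteq M_n(\cl S)^+$$
for all $a\in\cl A$, $s\in\cl S$ and $U\in M_{m,n}(\cl A)$.

We need two facts about an operator system that is a dual Banach space. Its involution is weak* continuous \cite{bn}, and an element of it is positive if all normal positive functionals are non-negative on it \cite[Lemma 2.1]{bm}. Neither fact involves a module structure, and both also underlie the proof in \cite{lt}. The first shows that the right action of $\cl A$ is separately weak* continuous. The second applies to $M_n(\cl S)$, which is a dual space whose weak* topology is the entrywise one.

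The proof below is a GNS construction, as are those in \cite{bm} and \cite{lt}. We perform it on rows over $\cl A$ and keep track of order rather than norm. This avoids the representation theorem for operator $\cl A$-systems and the module version of Smith's theorem \cite{smith}, both of which are used in \cite{lt}.

\begin{theorem}[\cite{lt}]\label{th_rep}
For every dual operator $\cl A$-system $\cl S$, there are a Hilbert space $G$, a unital normal *-homomorphism $\pi : \cl A\to\cl B(G)$ and a unital complete order embedding $\gamma : \cl S\to\cl B(G)$, which is a weak* homeomorphism onto a weak* closed subspace, such that $\gamma(a\cdot s) = \pi(a)\gamma(s)$ for all $a\in\cl A$ and $s\in\cl S$.
\end{theorem}

\begin{proof}
Let $\omega$ be a normal positive functional on $M_n(\cl S)$. For $s\in\cl S$, define a sesquilinear form on $M_{1,n}(\cl A)$ by $[u,v]_s = \omega(v^*\cdot s\cdot u)$; it is positive semidefinite when $s\geq0$. Let $G_{\omega}$ be the Hilbert space obtained from $[\cdot,\cdot]_e$ by separation and completion, and write $\hat u$ for the class of $u$. If $0\leq s\leq e$ then $0\leq[u,u]_s\leq[u,u]_e$. Such elements $s$ span $\cl S$, so there is a unital linear map $\gamma_{\omega} : \cl S\to\cl B(G_{\omega})$ with
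\begin{equation}\label{eq_gns}
(\gamma_{\omega}(s)\hat u,\hat v) = \omega(v^*\cdot s\cdot u).
\end{equation}
If $Y = (s_{p,q})\in M_m(\cl S)$ and $U\in M_{m,n}(\cl A)$ has rows $u_1,\dots,u_m$, then
$$\sum_{p,q=1}^m(\gamma_{\omega}(s_{p,q})\hat u_q,\hat u_p) = \omega(U^*\cdot Y\cdot U).$$
Hence $\gamma_{\omega}$ is completely positive. Taking $m = n$ and $U$ the identity matrix, we also see that $\gamma_{\omega}^{(n)}(Y)\geq0$ implies $\omega(Y)\geq0$.

Put $\pi_{\omega}(a) = \gamma_{\omega}(a\cdot e)$. Since $a\cdot e = e\cdot a$, the map $\pi_{\omega}$ preserves adjoints, and (\ref{eq_gns}) gives $\pi_{\omega}(a)\hat u = \widehat{au}$. So $\pi_{\omega}$ is a unital *-homomorphism. Moreover, $\gamma_{\omega}(a\cdot s) = \pi_{\omega}(a)\gamma_{\omega}(s)$, because
$$(\gamma_{\omega}(a\cdot s)\hat u,\hat v) = \omega((a^*v)^*\cdot s\cdot u) = (\gamma_{\omega}(s)\hat u,\pi_{\omega}(a)^*\hat v).$$

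Let $G$, $\gamma$ and $\pi$ be the direct sums of these objects over all $n$ and $\omega$. Normal positive functionals detect positivity in $M_n(\cl S)$, so $\gamma$ is a unital complete order embedding, and hence an isometry. The coefficients (\ref{eq_gns}) are normal in $s$, and the vectors $\hat u$ span a dense subspace of $G$. Thus $\gamma$ is normal, and so is $\pi : a\mapsto\gamma(a\cdot e)$. Finally, by the Krein--Smulian theorem, a normal isometry between dual Banach spaces has weak* closed range and is a weak* homeomorphism onto it.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bm}
\textsc{D. P. Blecher and B. Magajna},
\textit{Dual operator systems},
Bull. London Math. Soc. 43 (2011), 311--320; arXiv:0807.4250.

\bibitem{bn}
\textsc{D. P. Blecher and M. Neal},
\textit{Metric characterizations of isometries and of unital operator spaces and systems},
Proc. Amer. Math. Soc. 139 (2011), 985--998.

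\bibitem{dg}
\textsc{H. Dym and I. Gohberg},
\textit{Extensions of band matrices with band inverses},
Linear Algebra Appl. 36 (1981), 1--24.

\bibitem{gjsw}
\textsc{R. Grone, C. R. Johnson, E. M. S\'a and H. Wolkowicz},
\textit{Positive definite completions of partial Hermitian matrices},
Linear Algebra Appl. 58 (1984), 109--124.

\bibitem{haag}
\textsc{U. Haagerup},
\textit{Decomposition of completely bounded maps on operator algebras},
unpublished manuscript, 1980.

\bibitem{klts}
\textsc{E. T. A. Kakariadis, M. Leimbach, I. G. Todorov and W. D. van Suijlekom},
\textit{Operator systems and positive extensions over discrete groups},
preprint, 2026; arXiv:2603.29958.

\bibitem{llt}
\textsc{R. H. Levene, Y.-F. Lin and I. G. Todorov},
\textit{Positive extensions of Schur multipliers},
J. Operator Theory 78 (2017), 45--69; arXiv:1511.07049.

\bibitem{llt2}
\textsc{R. H. Levene, Y.-F. Lin and I. G. Todorov},
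\textit{Lattices of strongly reflexive masa-bimodules},
preprint, 2026; arXiv:2606.18099.

\bibitem{lt}
\textsc{Y.-F. Lin and I. G. Todorov},
\textit{Operator system structures and extensions of Schur multipliers},
Int. Math. Res. Not., doi:10.1093/imrn/rnz364; arXiv:1812.06483 (December 2018).

\bibitem{Pa}
\textsc{V. I. Paulsen},
\textit{Completely bounded maps and operator algebras},
Cambridge University Press, 2002.

\bibitem{pps}
\textsc{V. I. Paulsen, S. C. Power and R. R. Smith},
\textit{Schur products and matrix completions},
J. Funct. Anal. 85 (1989), 151--178.

\bibitem{ptt}
\textsc{V. I. Paulsen, I. G. Todorov and M. Tomforde},
\textit{Operator system structures on ordered spaces},
Proc. London Math. Soc. 102 (2011), 25--49.

\bibitem{pisier}
\textsc{G. Pisier},
\textit{Grothendieck's theorem, past and present},
Bull. Amer. Math. Soc. 49 (2012), 237--323.

\bibitem{smith}
\textsc{R. R. Smith},
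\textit{Completely bounded module maps and the Haagerup tensor product},
J. Funct. Anal. 102 (1991), 156--175.

\bibitem{t}
\textsc{M. Takesaki},
\textit{Theory of operator algebras I},
Springer, 1979.

\end{thebibliography}

\end{document}
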